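\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\H{{\mathcal H}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\A{{\mathcal A}}
\def\X{{\mathcal X}}
\def\Ext{{\rm Ext}}
\def\Hom{{\rm Hom}}
\def\HH{{\rm HH}}
\def\Ind{{\rm Ind}}
\def\Res{{\rm Res}}
\def\Tr{{\rm Tr}}

\begin{document}
\title[Cohomology of Hecke algebras]
{The cohomology of Hecke algebras and the Poincar\'e polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimensions of all cohomology groups of the Hecke algebra of
any finite Coxeter group $W$ at any root of unity $q\ne1$, in characteristic
not dividing $|W|$. The answer is one formula for all types, written in terms
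of the multiplicity of $q$ as a root of the Poincar\'e polynomials of
parabolic subgroups. It rests on $q$--analogues of theorems of Swan and Duflot.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ denotes a field and $l\ge0$ its characteristic. For a finite
group, the Sylow $l$--subgroups decide whether the group algebra has finite
representation type. When they are abelian, they also give the whole
cohomology.

\begin{theorem}{\cite{Sw}}
\label{Swan}
If a finite group $G$ has an abelian Sylow $l$--subgroup $P$, then
$H^*(G,K)\simeq H^*(P,K)^{N_G(P)}$.
\end{theorem}

Let $(W,S)$ be a finite Coxeter system and let $q\in K^\times$ have finite
order $e\ge2$. We assume that $l$ does not divide $|W|$; this includes $l=0$.
Let $\H=\H_q(W)$ be the Hecke algebra, with $(T_s+1)(T_s-q)=0$, and let $K$
also denote the trivial module $T_s\mapsto q$. The {\sf cohomology ring} and
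its Poincar\'e series are
\begin{equation*}
A(W)=\Ext^*_{\H}(K,K),\qquad p_W(t)=\sum_{n\ge0}\dim A^n(W)\,t^n.
\end{equation*}

A Hecke algebra has no Sylow subgroup. Uno's idea \cite{U} was to use instead
the multiplicity $a(W)$ of $q$ as a root of $P_W(x)=\sum_w x^{l(w)}$. He
conjectured that $\H$ has finite representation type exactly when $a(W)\le1$.
Ariki \cite{A} treated the classical types and reports Miyachi's work on the
exceptional types. It is natural to ask whether these multiplicities determine
the cohomology as well. The best previous result is due to Benson, Erdmann and
Mikaelian.

\begin{theorem}{\cite{BEM}}
\label{BEM}
Let $l=0$, $W=W(A_{n-1})$ and $m=\lfloor n/e\rfloor$. Then $A(W)$ is the ring
of ${\mathfrak S}_m$--invariants in $A(W(A_{e-1}))^{\otimes m}$, and
\begin{equation*}
p_W(t)=\prod_{i=1}^m\frac{1+t^{2i(e-1)-1}}{1-t^{2i(e-1)}}.
\end{equation*}
\end{theorem}

They also treat types $B$ and $D$ for odd $e$; see \cite{L} and \cite{NX} for
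subsequent work on finite generation and support varieties. In all these cases
there is a parabolic subalgebra of invertible index which is a tensor product
of algebras of finite representation type. In general no such subalgebra
exists. For example, in type $E_8$ with $e=2,3,4,5,6,8,10,12$, no proper
parabolic subalgebra has invertible index.

We say that a finite Coxeter group $W'$ is {\sf elliptic} if $a(W'')<a(W')$ for
all its proper parabolic subgroups $W''$. This agrees with the notion of an
elliptic number in \cite[Theorem 6.1]{E}. A {\sf Sylow parabolic subgroup} of
$W$ is an elliptic parabolic subgroup $W'$ with $a(W')=a(W)$. These are all
conjugate. An {\sf elliptic chain} is a chain
\begin{equation*}
\sigma:\quad 1=W_0\subsetneq W_1\subsetneq\cdots\subsetneq W_n\qquad(n\ge0)
\end{equation*}
of elliptic parabolic subgroups of $W$. We write $|\sigma|=n$, and a subchain
always keeps $W_0$. Let $r_i$ be the rank of $W_i$, let
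$k_i=a(W_i)-a(W_{i-1})$, and put
\begin{equation*}
f_\sigma(t)=\prod_{i=1}^n\frac{1-(-t)^{2r_i-k_i}}{1-t^{2r_i}}.
\end{equation*}

\begin{theorem}{\bf (Main Theorem)}
\label{main theorem}
Let $W$ be any finite Coxeter group of order not divisible by $l$, and let
$e\ge2$.
\begin{itemize}
\item[(1)]
With $\sigma$ running over representatives of the conjugacy classes of
elliptic chains, and $\rho$ over the subchains of $\sigma$,
\begin{equation*}
p_W(t)=\sum_{\sigma}\sum_{\rho\subseteq\sigma}(-1)^{|\sigma|-|\rho|}f_\rho(t).
\end{equation*}
\item[(2)]
If $W'$ is a Sylow parabolic subgroup, restriction is a ring isomorphism
$A(W)\simeq A(W')^{N_W(W')}$.
\item[(3)]
If $W$ is elliptic of rank $r>0$, the Euler class $z\in A^{2r}(W)$, defined in
Section 3, is a central non--zero--divisor.
\item[(4)]
$A(W)$ is a finitely generated torsion--free module over a central polynomial
subring in $a(W)$ variables.
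\end{itemize}
\end{theorem}

Part (2) is a $q$--analogue of Theorem \ref{Swan}, and (3) is an analogue of
Duflot's theorem on regular elements \cite{Du}. In type $A$ the elliptic chains
are, up to conjugacy, the subchains of
$1\subset A_{e-1}\subset A_{e-1}^2\subset\cdots$, and (1) gives the series in
Theorem \ref{BEM}. The exceptional types are listed in the Appendix.

\begin{corollary}
\label{duality}
The series $p_W(t)$ depends only on $W$ and $e$. It has a pole of order $a(W)$
at $t=1$, and $p_W(1/t)=(-t)^{a(W)}p_W(t)$.
\end{corollary}

This is the functional equation which Benson and Carlson \cite{BC} proved for
finite groups with Cohen--Macaulay cohomology.

\begin{remark}
If $a(W)\ge2$, the trivial module has complexity at least $2$. Thus the infinite
type half of Uno's conjecture follows for all types at once, under our
assumption on $l$. We do not give generators and relations for $A(W)$.
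\end{remark}

For the proof, we realize $A(W)$ as the cohomology of a sheaf on $V/W$, where
$V$ is the complex reflection representation. We stratify $V/W$ by the function
$a$, and show that this stratification is perfect in the sense of Atiyah and
Bott \cite{AB}. Their argument uses a torus action to make Euler classes
non--zero--divisors. We have no such action, and Proposition \ref{injective}
and Lemma \ref{lifting} take its place.

Extending scalars, we assume from now on that $K$ is algebraically closed.
Cohomology of spaces has coefficients in $K$. All finite groups which occur
have order invertible in $K$, so taking invariants is exact.

\section{Elliptic parabolic subgroups}

A {\sf flat} is the fixed space in $V$ of a parabolic subgroup. For a flat $X$,
let $W_X$ and $N_X$ be its pointwise and setwise stabilizers, $r(X)$ its
codimension, and $a(X)=a(W_X)$. We call $X$ elliptic if $W_X$ is. We write
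$X\le Y$ if $W_X\subseteq W_Y$, so that $V$ is the least flat. For $v\in V$ put
$a(v)=a(W_v)$, and define dense open subsets of $X$ by
\begin{equation*}
X^\circ=\{v\in X\mid W_v=W_X\},\qquad X^\flat=\{v\in X\mid a(v)=a(X)\}.
\end{equation*}

We recall two facts. Let $M$ be a parabolic subgroup, and let $w\in W$ normalize
$M$ and preserve one of its chambers. Choose basic invariants of $M$, of degrees
$d_i$, which are eigenvectors of $w$ with eigenvalues $\epsilon_i$. Let
$\zeta=\exp(2\pi\sqrt{-1}/e)$.
\begin{itemize}
\item
\cite[Theorems 3.4, 6.2]{Sp} Among the $\zeta$--eigenspaces of elements of $Mw$,
the maximal ones are $M$--conjugate. Their dimension is the multiplicity of
$\zeta$ as a root of $\prod_i(1-\epsilon_ix^{d_i})$.
\item
\cite[\S1, Theorem 2.1]{St} The centralizer $M^w$ acts faithfully on $V^w$ as a
real reflection group, and the closed chamber of $M$ cuts out a closed chamber
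of $M^w$. The length function $l_M$ of $M$ restricts to a weight function on
$M^w$, and the weighted Poincar\'e polynomial is
$\sum_{u\in M^w}x^{l_M(u)}=\prod_i(1-\epsilon_ix^{d_i})/\det(1-xw)$.
\end{itemize}
These polynomials are products of cyclotomic polynomials of indices invertible
in $K$. So $q$ and $\zeta$ are roots of the same multiplicity. In particular,
$a(W)$ is the dimension of the maximal $\zeta$--eigenspaces of $W$.

Let $X$ be elliptic. Choose a maximal $\zeta$--eigenspace $E$ of $W_X$ and let
$M$ be its pointwise stabilizer in $W$. The elements of $W$ acting on $E$ as
$\zeta$ form a coset of $M$ which meets $W_X$. Take a chamber of $M$ whose
closure contains a real point of $X^\circ$. The element $w$ of the coset which
preserves this chamber lies in $W_X$, because $M\cap W_X$ is transitive on the
chambers at that point. Now $V^w$ is a flat with $V^w\le X$ and
$a(V^w)\ge\dim E$, so $V^w=X$. We put
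\begin{equation*}
G_X=M^w,\qquad C_X=W_XG_X.
\end{equation*}
The next lemma is in the spirit of the generic Sylow theorems of \cite{BM}.

\begin{lemma}
\label{Sylow}
Let $X$ be elliptic and $v\in X$.
\begin{itemize}
\item[(1)]
$C_X$ does not depend on the choices, and is normal in $N_X$.
\item[(2)]
The weighted Poincar\'e polynomial of $(G_X)_v$ vanishes at $q$ to order
$a(v)-a(X)$.
\item[(3)]
There are elliptic flats $Y\ge X$ with $v\in Y^\flat$, and they form one orbit
under $C_X\cap W_v$.
\item[(4)]
If $Y\ge X$ is elliptic then $C_Y\subseteq W_Y(C_X\cap N_Y)$.
\item[(5)]
If $Y\ge X$ is elliptic and $a(Y)\ge a(X)+2$, then some elliptic flat lies
strictly between $X$ and $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
By the statement on chambers, $M$--conjugate real points of $X$ are
$G_X$--conjugate. Applying this to a point of $Y^\circ$ gives
\begin{equation}
\label{fusion}
Y\ge X,\quad g\in M,\quad gY\ge X\quad\Longrightarrow\quad g\in G_XW_Y.
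\end{equation}
Hence $C_X=W_X(M\cap N_X)$. As $E$ is unique up to $W_X$, this proves (1). For
(4), choose the eigenspace for $Y$ so that it contains $E$. Then
$G_Y\subseteq M\cap N_Y$, and (\ref{fusion}) applies.

For (2) and (3), replace $v$ by a real point with the same stabilizer and move
it into the closed chamber by $G_X$. Then $(G_X)_v$ is the group $G_X$ formed
inside $W_v$, so we may assume $W_v=W$. The maximal eigenspaces of $Mw$ are the
maximal eigenspaces of $W$ containing $E$, and $\det(1-xw)$ vanishes at $\zeta$
to order $\dim E$. This proves (2).

Let $Y$ be minimal with $a(Y)=a(W)$. It is elliptic. After conjugation its
eigenspace contains $E$, so $Y=V^{w'}$ with $w'\in Mw$. Conjugating by $M$, we
may assume that a real point $y\in Y^\circ$ lies in the closed chamber. Then
$wy$ lies in this chamber and in $My$. Hence $wy=y$ and $Y\ge X$. Next let
$Y,Y'$ both be as in (3). We may choose their eigenspaces to contain $E$, and
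then these eigenspaces are $M$--conjugate. An eigenspace determines its elliptic
flat up to its pointwise stabilizer, since the elements of the coset which
preserve some chamber are conjugate under that stabilizer. So $Y'\in MY$, and
(\ref{fusion}) gives (3).

For (5) we may assume $Y=0$. If $a(v)>a(X)$ for some $v\in X\setminus0$, apply
(3). Otherwise, by (2), no proper parabolic subgroup of $G_X$ has a weighted
Poincar\'e polynomial $P_I$ vanishing at $\zeta$. Let $P$ be that of $G_X$, of
degree $N$, and let $n$ be the rank of $G_X$. Solomon's identity
\begin{equation*}
\frac{x^N-(-1)^n}{P}=\sum_{I\ {\rm proper}}\frac{(-1)^{|I|}}{P_I}
\end{equation*}
shows that $\zeta$ is at most a simple root of $P$. This contradicts (2).
\end{proof}

We need the Goresky--MacPherson formula \cite{GM}, \cite{SW} in a functorial
form. Let $U$ be a locally closed union of sets $Z^\circ$. Let $h^*(U,Z)$ be the
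cohomology of the complex whose term of degree $n$ consists of the functions on
chains of flats $Z_0<\cdots<Z_n=Z$ with $Z_0^\circ\subseteq U$. Then
\begin{equation}
\label{GM}
H_c^i(U)=\bigoplus_Z h^{i-2\dim Z}(U,Z).
\end{equation}
Indeed, the sheaf $K_U$ has the standard resolution by sums of the sheaves
$K_{Z_n}$, indexed by such chains. On each flat $Z$ choose, equivariantly, a
cocycle with compact support in $Z^\circ$ which represents the generator of
$H_c^*(Z)$. It restricts to zero on all proper subflats, and (\ref{GM}) follows.
By construction, (\ref{GM}) respects group actions, restriction to closed
subsets, extension by zero and connecting maps. The same proof works for the
real points $U_{\mathbb R}$, with $\dim Z$ in place of $2\dim Z$ and a twist by
the orientation character of $Z$.

\begin{lemma}
\label{boundary}
Let $X$ be elliptic and $X'=\{v\in X\mid a(v)=a(X)+1\}$. The connecting map
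$H_c^{i-1}(X')^{C_X}\to H_c^i(X^\flat)^{C_X}$ is surjective for $i<2\dim X$.
\end{lemma}
\begin{proof}
Put $G=G_X$ and $U_j=\{v\in X\mid a(v)\le a(X)+j\}$. We must show that
$H_c^i(U_0)^G\to H_c^i(U_1)^G$ is zero. By Lemma \ref{Sylow}(2), the $U_j$ are
determined by the weighted Coxeter group $G$, so we may use (\ref{GM}) for the
arrangement of $G$. The flat $X$ contributes only in degree $2\dim X$. Hence it
suffices to show that $h^*(U_0,Z)^{G_Z}\to h^*(U_1,Z)^{G_Z}$ is zero when
$G_Z\ne1$. Replace $G$ by $G_Z$ acting on $X/Z$. By the real form of (\ref{GM}),
our map is now a direct summand of
\begin{equation}
\label{real}
H_c^*(U_{0,\mathbb R})^G\longrightarrow H_c^*(U_{1,\mathbb R})^G.
\end{equation}

Identify the real quotient with the closed chamber, and index its faces $[I]$
by the sets $I$ of simple reflections of $G$. Then $H_c^*(U_{j,\mathbb R})^G$ is
computed by the cellular complex $D_j$ spanned by those $[I]$ for which $P_I$
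vanishes at $q$ to order at most $j$. Consider the Rees complex
$\bigoplus_j(x-q)^jD_j$. Its localization at $x=q$ has basis $P_I(x)[I]$, and in
this basis the differential has entries $\pm P_I/P_{I\setminus s}$. This is the
Salvetti complex \cite{Sa}, \cite{DS}. By \cite{De}, it computes the homology of
the Artin group of $G$ with coefficients in $K[x]_{(x-q)}$, where $s$ acts as
$-x^{l_M(s)}$.

It is known that $x-q$ kills this homology (compare \cite{PS}); here is the
reason. The full twist of an irreducible factor is central, so it acts trivially
on homology. It acts on the coefficients as $x^{2N}$. Here $N$ is the number of
reflections in a $w$--orbit of irreducible components of a parabolic subgroup of
$M$. So $2N$ is the product of the length of the orbit, the rank of a component
and its Coxeter number. All prime factors of these numbers divide $|W|$, whence
$q$ is at most a simple root of $x^{2N}-1$.

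The cohomology of the Rees complex is graded by $j$, so it is killed by $x-q$
before localization too. This says that (\ref{real}) is zero.
\end{proof}

\begin{proposition}
\label{injective}
Let $X$ be elliptic.
\begin{itemize}
\item[(1)]
Only terms with $n=a(Z)-a(X)$ contribute to
$\left(\bigoplus_{Z,n}h^n(X^\flat,Z)\right)^{C_X}$.
\item[(2)]
Let $a(X)\le j\le a(W)$. Let $O\subseteq V$ be a $W$--stable open set such that
$H^*(Y^\flat)\to H^*(Y^\flat\cap O)$ is injective for all elliptic $Y$ with
$a(Y)=j$. Then $H^*(X^\flat)^{C_X}\to H^*(X^\flat\cap O)^{C_X}$ is injective.
\end{itemize}
\end{proposition}
\begin{proof}
We use descending induction on $a(X)$. Let $Y$ run over the elliptic flats with
$Y>X$ and $a(Y)=a(X)+1$. By Lemma \ref{Sylow}(3), the finite map
$\coprod Y^\flat\to X'$ becomes a homeomorphism modulo $C_X$. Thus
\begin{equation*}
H_c^*(X')^{C_X}=\bigoplus_{Y/C_X}H_c^*(Y^\flat)^{C_X\cap N_Y},
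\end{equation*}
and each summand lies in $H_c^*(Y^\flat)^{C_Y}$ by Lemma \ref{Sylow}(4). By
Lemma \ref{boundary}, $H_c^*(X^\flat)^{C_X}$ is spanned by the images of these
summands and by the top class.

The top class has $Z=X$ and $n=0$. The connecting map preserves $Z$ and raises
$n$ by one. This proves (1).

By Poincar\'e duality, (2) says that every class in $H_c^*(X^\flat)^{C_X}$ comes
from $X^\flat\cap O$. We may assume $a(X)<j$. For the images of the summands,
the claim follows from the induction hypothesis and averaging. By Lemma
\ref{Sylow}(3) and (5), the space $X$ contains an elliptic flat with $a=j$, and
this flat meets $O$. So $X^\flat\cap O$ is not empty, which deals with the top
class.
\end{proof}

\section{A sheaf on $V/W$ and its Thom classes}

We use standard facts on double cosets from \cite[Chapter 2]{GP}. Let $\H_I$ be
the parabolic subalgebra for $I\subseteq S$. If $g^{-1}W_Ig\subseteq W_J$, the
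shortest element $u$ of $gW_J$ satisfies $u^{-1}Iu\subseteq J$, and
$T_s\mapsto T_u^{-1}T_sT_u=T_{u^{-1}su}$ embeds $\H_I$ in $\H_J$. These
embeddings compose correctly up to inner automorphisms. So we have algebras
$A_X=A(W_X)$ for all flats $X$, restriction maps between them, and a compatible
action of $W$ in which $W_X$ acts trivially on $A_X$. We also write $A_v$, $A_I$
and $A=A(W)$.

Let $r=|S|$ and $\Omega=V/W$. The images of the sets $X^\circ$ are the {\sf
strata} of $\Omega$. Decompose
$V=V_{\mathbb R}\oplus\sqrt{-1}\,V_{\mathbb R}$ into products of two facets. This
divides $\Omega$ into simplicial cones, indexed by triples $c=(I,D,J)$ with
$I,J\subseteq S$ and $D\in W_I\backslash W/W_J$. The faces of $c$ are obtained by
enlarging $I$, $D$ and $J$. This is the cone over the two--sided Coxeter complex
\cite{P}; see also \cite{KS}.

For such a cell $c$, let ${\mathcal C}_c$ be the linear category with object set
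$D$ and
\begin{equation*}
{\mathcal C}_c(u,u')=\H_I\cap T_{u'}\H_JT_u^{-1},
\end{equation*}
where composition is multiplication in $\H$. Let $w$ be the shortest element of
$D$ and $I_c=I\cap wJw^{-1}$. Comparing standard bases gives
${\mathcal C}_c(w,w)=\H_{I_c}$. Every object has the form $uwu'$ with $u\in W_I$,
$u'\in W_J$ and additive lengths, and $T_u$ is an isomorphism from $w$ to it.
Thus ${\mathcal C}_c$ is equivalent to the algebra $\H_{I_c}$.

Let $B$ be an $\H$--bimodule, and let $\F_c^B$ be the Hochschild cochain complex
of ${\mathcal C}_c$ with coefficients in $B$. If $c'$ is a face of $c$, then
${\mathcal C}_c$ is a subcategory of ${\mathcal C}_{c'}$. So restriction of
cochains makes $\F^B$ a complex of cellular sheaves on $\Omega$, compatible with
cup products. Its stalk cohomology on $c$ is $\HH^*(\H_{I_c},B)$, and the maps
between stalks are induced by the conjugations described above. Hence its
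cohomology sheaves are locally constant on strata.

We write $\F=\F^K$. This is a sheaf of differential graded algebras with stalk
cohomology $A_v$, and $H^*(\Omega,\F)=A$.

Let $O_I$ be the open star of the cell $(I,W_I,I)$. Its cells and categories are
exactly those of $W_I$. So $\F^B|_{O_I}$ is the pull--back of the corresponding
sheaf for $W_I$ under the natural projection. We use this whenever we restrict
a construction to $W_I$.

We write $H^*_v$ for cohomology supported at a point $v\in\Omega$. It equals the
compactly supported cohomology of a small conical neighbourhood of $v$, so there
are maps $H^*_{v'}\to H^*_v$ for $v'$ near $v$.

\begin{lemma}
\label{Thom}
There are classes $\tau_v\in H_v^{2r}(\F^\H)$, locally constant along strata and
compatible with restriction to $O_I$ and with diagram automorphisms, such that:
\begin{itemize}
\item[(1)]
multiplication by $\tau_v$ is an isomorphism
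$H^n(\F^B_v)\simeq H_v^{n+2r}(\F^B)$ for all $n\in{\mathbb Z}$;
\item[(2)]
the map $H^{2r}_{v'}(\F)\to H^{2r}_v(\F)$ sends $\tau_{v'}$ to
$(P_{W_v}/P_{W_{v'}})(q^{-1})\,\tau_v$. In particular, it is non--zero if and
only if $a(v')=a(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
We construct $\tau_v$ for the generic Hecke algebra over $K[x^{\pm1}]$ and then
put $x=q$. Let $\X$ be the complex of bimodules of \cite{Ka}, \cite{LS}. Its term
in homological degree $n$ is $\bigoplus_{|I|=r-n}\H\otimes_{\H_I}\H$. The bases
$T_u\otimes T_u^{-1}$ identify it, as a complex of right modules, with the
augmented chain complex of the Coxeter sphere tensored with $\H$. The same is
true on the left. So its homology lies in degree $r$. It is free on $\xi$ as a
right module and on $\xi'$ as a left module, where
\begin{equation*}
\xi=\sum_u(-1)^{l(u)}T_u\otimes T_u^{-1},\qquad
\xi'=\sum_u(-1)^{l(u)}T_u^{-1}\otimes T_u.
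\end{equation*}
The quadratic relation gives $T_s\xi=-x\xi T_s^{-1}$ and
$\xi'T_s=-xT_s^{-1}\xi'$. Hence the homology of $\X\otimes_\H\X$ is the bimodule
$\H$ in degree $2r$, with central generator $\xi'\otimes\xi$.

The group $H_0^*(\F^B)$ is computed by the total complex of the $\F_c^B$. Now
$\F_c^B$ is obtained by applying $\Hom(-,B)$ to the bar resolution of
$\H\otimes_{{\mathcal C}_c}\H$ by free bimodules. We have isomorphisms
\begin{equation*}
\H\otimes_{{\mathcal C}_c}\H\simeq
\H\otimes_{\H_I}(\H_IT_w\H_J)\otimes_{\H_J}\H,
\end{equation*}
sending $h\otimes h'$ at the object $u$ to $h\otimes T_u\otimes T_u^{-1}h'$. They
commute with face maps, and the right hand sides add up to $\X\otimes_\H\X$.
Therefore $H_0^{n+2r}(\F^B)\simeq\HH^n(\H,B)$, as $\delta$--functors of $B$. Let
$\tau_0$ correspond to $1$. Multiplication by $\tau_0$ is a map between these
universal $\delta$--functors which is bijective for $n=0$. This gives (1) at the
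origin, both generically and for $x=q$.

As $\Omega$ is an oriented $K$--homology manifold, we have orientation classes
$o_v\in H_v^{2r}(\F^\H)$, and $o_{v'}$ maps to $o_v$. The class $o_0$ is
represented by $\pm1$ on the open cell $(\emptyset,\{1\},\emptyset)$. Evaluate it
on $\xi'\otimes\xi$. After fixing the sign of $\tau_0$, we get
\begin{equation*}
o_0=b_W\tau_0,\qquad b_W=\sum_{u\in W}x^{l(u)}(T_{u^{-1}}T_u)^{-1}.
\end{equation*}
The central element $b_W$ is a non--zero--divisor, since it becomes $|W|$ at
$x=1$. It acts on the trivial module as $P_W(x^{-1})$.

Apply this to each $W_I$. We obtain $\tau_v$ on the cell $(I,W_I,I)$, and it is
the unique solution of $o_v=b_{W_I}\tau_v$. Every stratum contains such a cell.
The elements $b_{W_I}$ are respected by isomorphisms of Coxeter diagrams, so they
form a section of $H^0(\F^\H)$ along each stratum. The $o_v$ also form a section.
By uniqueness, $\tau_v$ has no monodromy and extends over its stratum. Then (1)
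holds everywhere by local constancy, and (2) follows from $o_{v'}\mapsto o_v$.
\end{proof}

The {\sf Euler class} $z\in\HH^{2r}(\H)$ is the image of $\tau_0$ in
$H^{2r}(\Omega,\F^\H)$. In other words, it is the map
$\H\to\X\otimes_\H\X\simeq\H[2r]$. It is supported at the origin, so it restricts
to zero on proper parabolic subalgebras. We use the same letter for a Hochschild
class and its image in $A$. In even degree this image is central.

For $i,j\ge1$, take the strata which come from elliptic flats $X$ with $r(X)=i$
and $a(X)=j$. Let $\Xi$ be the closure of their union. By Lemma \ref{Thom}(1), a
stratum of complex codimension $i'$ contributes to $H_\Xi^*(\Omega,\F^\H)$ only in
degrees $\ge2i'$. Hence the sections $\tau_v$ on our strata define a unique class
in $H^{2i}_\Xi(\Omega,\F^\H)$. Let $z_{j,i}\in\HH^{2i}(\H)$ be its image. Fix a
common multiple $m$ of $1,\dots,r$, use it for all parabolic subgroups as well,
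and put
\begin{equation*}
z_j=\sum_i z_{j,i}^{m/i}.
\end{equation*}
Restricting to $O_I$, we see that the classes $z_{j,i}$ of $W$ and of $W_I$ have
the same image in $\HH^*(\H_I,\H)$. So their actions commute with both
restriction and induction. Clearly $z_j=0$ for $j>a(W)$. If $W\ne1$ is elliptic
and $d=a(W)$, then $z_{d,r}=z$ and $z_d=z^{m/r}$. Let $R_j$ be the polynomial
ring in $j$ variables, acting through $z_1,\dots,z_j$.

\section{Perfection of the stratification}

For an elliptic flat $X$, let $\Sigma_X$ be the image of $X^\flat$ in $\Omega$.
By Lemma \ref{Sylow}(3) for the flat $V$, we have $\Sigma_X=X^\flat/N_X$, and the
locus $a=j$ is the topological disjoint union of the $\Sigma_X$ with $a(X)=j$.
Let $\A_X^n$ be the sheaf on $\Sigma_X$ of $N_X$--equivariant locally constant
functions from $X^\flat$ to $A_X^n$. Let $\iota$ denote the inclusion of
$\Sigma_X$, and put
\begin{equation*}
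\G_X=\bigoplus_{n\ge0}R\iota_*\A^n_X[-n-2r(X)],\qquad\G=\bigoplus_{X/W}\G_X.
\end{equation*}
Then $H^*(\Omega,\G_X)=(H^*(X^\flat)\otimes A_X)^{N_X}[-2r(X)]$.

In Step 2 below we define elements $y_j\in A^{\rm odd}$. We call the $z_{j,i}$
and the $y_j$ the {\sf standard classes}. Put $d=a(W)$. A point $\lambda\in K^d$,
with maximal ideal ${\mathfrak m}_\lambda\subset R_d$, is {\sf good} if the
${\mathbb Z}/2$--graded algebra $A/{\mathfrak m}_\lambda A$ is generated by the
standard classes and its even central idempotents.

\begin{theorem}
\label{perfect}
Parts (2), (3) and (4) of Theorem \ref{main theorem} hold, the polynomial ring
being $R_d$. Moreover:
\begin{itemize}
\item[(a)]
$\F$ has a canonical filtration with associated graded object $\G$, and the
spectral sequence $H^*(\Omega,\G)\Rightarrow A$ degenerates.
\item[(b)]
If $W\ne1$ is elliptic and $\Sigma$ is the locus $a=d-1$, then
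$A/zA\to H^*(\Sigma,\F)$ is injective.
\item[(c)]
If $W$ is elliptic, the good points contain a dense open subset of $K^d$.
\end{itemize}
\end{theorem}

We prove all these statements together by induction on the rank. They are clear
for $W=1$. For the rest of this section, assume them for all proper parabolic
subgroups of $W$.

\bigskip
\noindent
{\it Step 1. Part (2) of Theorem \ref{main theorem}.}

Let $W_I$ be a Sylow parabolic subgroup. We may assume $I\ne S$. We use the
transfer $\Tr$ and its Frobenius and Mackey formulas; see \cite{J} and
\cite[\S3]{NX}, where the proofs do not depend on the type. On $A$, the composite
$\Tr\circ\Res$ is the non--zero scalar $(P_W/P_{W_I})(q)$. So $\Res$ embeds $A$
in the invariants of $A_I$.

By the Frobenius formula, transfers to $A_I$ from smaller parabolic subalgebras
are killed by the Euler class of $W_I$. They therefore vanish, by (3) for $W_I$.
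The Mackey formula now reads
\begin{equation*}
\Res\,\Tr(\alpha)=\sum_u q^{l(u)}u(\alpha),
\end{equation*}
where $u$ runs over the shortest representatives of $N_W(W_I)/W_I$. Taking
$\alpha=1$ shows that $\sum_uq^{l(u)}\ne0$. Hence every invariant $\alpha$ is a
restriction.

\bigskip
\noindent
{\it Step 2. The filtration and the classes $y_j$.}

Let $X$ be elliptic and $v\in X^\flat$. By Step 1, $A_v=A_X^{N_X\cap W_v}$. Thus
the sheaf $H^n(\F)$ restricts to $\A_X^n$ on $\Sigma_X$. Take $v'\in X^\circ$ near
$v$. The map
\begin{equation*}
A_X\tau_{v'}=H^*_{v'}(\F)\longrightarrow H^*_v(\F)=A_v\tau_v
\end{equation*}
is $A_v$--linear and invariant under the local monodromy $N_X\cap W_v$. It is
non--zero on $\tau_{v'}$ by Lemma \ref{Thom}(2). So it identifies the target with
the coinvariants of $A_X$.

It follows that the cohomology sheaf in degree $-2r-n$ of the Verdier dual of
$\F$ restricts on $\Sigma_X$ to the sheaf of equivariant functions with values in
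$(A_X^n)^*$. Filter the Verdier dual by truncation, filter each cohomology sheaf
by the values of $a$, and dualize again. Since $X^\flat$ is a complex manifold,
we get a filtration of $\F$ with subquotients $R\iota_*\A_X^n[-n-2r(X)]$. Only
finitely many of them matter in any given degree. The construction is compatible
with restriction to $O_I$ and with diagram automorphisms. For each open set $O$
we obtain a spectral sequence $H^*(O,\G)\Rightarrow H^*(O,\F)$.

The part $n=0$ is the bottom of this filtration, and by Lemma \ref{Thom}(2) it is
the direct sum of its pieces. So we have maps $R\iota_*K[-2r(X)]\to\F$, and hence
\begin{equation*}
\gamma_X:H^i(X^\flat)^{N_X}\longrightarrow A^{i+2r(X)}.
\end{equation*}
For $Y>X$, the space $X\setminus Y$ is homotopy equivalent to an odd dimensional
sphere, oriented by the complex structure. If $Y$ is elliptic, its top class
restricts to a class $\omega_{X,Y}\in H^*(X^\flat)$. Define
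\begin{equation*}
y_j=\sum_{X/W,\ a(X)=j-1}\gamma_X\Bigl(\sum_{Y>X,\ a(Y)=j}\omega_{X,Y}\Bigr),
\end{equation*}
where $X$ and $Y$ are elliptic. The class $\omega_{X,Y}$ vanishes over any convex
open set which misses $Y$. Restricting to $O_I$, we conclude that all standard
classes of $W$ restrict to the corresponding standard classes of $W_I$.

\bigskip
\noindent
{\it Step 3. $C_X$ acts trivially on $A_X$ for every elliptic $X$.}

This is clear if $W_X=1$ or $W_X=W$. For the other flats we use induction on
$r(X)$. Let $g\in C_X$. Modulo $W_X$ it induces a diagram automorphism of $W_X$,
which fixes the Euler class $z_X$. By (b) for $W_X$, the algebra $A_X/z_XA_X$
embeds equivariantly in the abutment of a spectral sequence which starts with
\begin{equation*}
\bigoplus_{Y/W_X}\bigl(H^*(Y\setminus X)\otimes A_Y\bigr)^{N_Y\cap W_X}.
\end{equation*}
Here $Y<X$ is elliptic and $a(Y)=a(X)-1$. By Lemma \ref{Sylow}(4), $g$ preserves
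each summand and acts on it through an element of $C_Y\cap N_X$. That element
acts trivially on $A_Y$ by induction. It acts trivially on $H^*(Y\setminus X)$
because it is complex linear. As the order of $g$ is invertible in $K$, it acts
trivially on $A_X/z_XA_X$, and then on $A_X$.

\medskip
Consequently only $H^*(X^\flat)^{C_X}$ enters $H^*(\Omega,\G_X)$. If the inverse
image of $O\subseteq\Omega$ satisfies the hypothesis of Proposition
\ref{injective}(2) for $j$, we conclude that
\begin{equation}
\label{detect}
H^*(\Omega,\G_X)\longrightarrow H^*(O,\G_X)\quad
\text{is injective whenever }a(X)\le j.
\end{equation}
We shall combine this with a simple remark. If a map of spectral sequences is
injective on the first page and its target degenerates, then its source
degenerates and the map of abutments is injective.

\bigskip
\noindent
{\it Step 4. The case where $W$ is not elliptic.}

Let $W_I$ be a Sylow parabolic subgroup. If $Y$ is elliptic and $a(Y)=d$, then
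$Y^\flat=Y$ is contractible and meets the inverse image of $O_I$. So
(\ref{detect}) shows that
\begin{equation}
\label{stalk}
H^*(\Omega,\G)\longrightarrow H^*(O_I,\G)\quad\text{is injective.}
\end{equation}
The spectral sequence on $O_I$ is that of $W_I$, which degenerates. This proves
(a). Part (4) of Theorem \ref{main theorem} follows from Step 1.

\bigskip
\noindent
{\it Step 5. Lifting idempotents.}

From now on $W$ is elliptic. Let $Y$ run over representatives of the elliptic
flats with $a(Y)=d-1$; they exist by Lemma \ref{Sylow}(5). We have
$Y^\flat=Y\setminus0$, and $\Sigma=\coprod\Sigma_Y$ is closed in
$\Omega\setminus0$. Put
\begin{equation*}
L=H^*(\Omega\setminus0,\F),\qquad Q=H^*(\Sigma,\F),\qquad A'=\prod_YA_Y^{N_Y}.
\end{equation*}
Lemma \ref{Thom} gives the Gysin sequence
\begin{equation}
\label{Gysin}
\cdots\longrightarrow A^{n-2r}\stackrel{z}{\longrightarrow}A^n
\longrightarrow L^n\longrightarrow A^{n-2r+1}\longrightarrow\cdots.
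\end{equation}
By induction, the stalk cohomology on each cell of $\Omega\setminus0$ is finite
over $R_{d-1}$. Hence so are $L$ and $A/zA$, and $A$ is finite over $R_d$. Also
$A'$ is finite and torsion--free over $R_{d-1}$.

Choose $\lambda'\in K^{d-1}$ which is good for all the $W_Y$ and, if $d>1$, has
non--zero last coordinate. Put $\lambda=(\lambda',0)$. A hat denotes tensor
product over $R_d$ with the completion $\widehat R_d$ at $\lambda$. This is exact
and keeps the grading by parity.

\begin{lemma}
\label{lifting}
For each $Y$, let $\varepsilon_Y$ be an $N_Y$--invariant even central idempotent
of $\widehat A_Y$. There is an even element $\beta\in\widehat A$ which restricts
to each $\varepsilon_Y$ and is a central idempotent modulo $z$.
\end{lemma}
\begin{proof}
For objects $M,N$ of $D^b(\H)$ put
$[M,N]=\Ext^*(M,N)\otimes_{R_d}\widehat R_d$. Since $R_d$ acts through Hochschild
classes of even degree, these are the morphism spaces of a category. In it,
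distinguished triangles still give long exact sequences.

Let $I\subsetneq S$. If $a(W_I)<d-1$ then $z_{d-1}$ acts as zero on $A_I$, so
$\widehat A_I=0$ and we put $\varepsilon_I=0$. Otherwise Step 1 shows that the
$\varepsilon_Y$ determine a central idempotent $\varepsilon_I\in\widehat A_I$.
This family is compatible with restriction and conjugation. Write $M_I$ for the
module induced from the trivial $\H_I$--module. By Mackey decomposition,
$[M_I,M_J]$ is spanned by composites
\begin{equation*}
M_I\longrightarrow M_{I'}\stackrel{\Ind\,\alpha}{\longrightarrow}
M_{I'}\simeq M_{J'}\longrightarrow M_J .
\end{equation*}
Here $I'\subseteq I$, $J'\subseteq J$ and $\alpha\in\widehat A_{I'}$, the
isomorphism is a conjugation, and the outer maps are adjunction maps. Each factor
commutes with the idempotents $\Ind\,\varepsilon_I$. So we have a {\it natural}
even idempotent $\varepsilon$ on the objects $M_I$ and their shifts, that is, one
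which commutes with all morphisms.

A natural idempotent extends to the cone $C$ of any map $M\to N$ of $D^b(\H)$
between objects on which it is defined. Indeed, the ring of even endomorphisms of
the triangle maps onto the ring of even endomorphisms of the arrow $M\to N$, with
a kernel of square zero. This remains true after our flat base change. So the
pair $(\varepsilon_M,\varepsilon_N)$ lifts to an idempotent, which gives
$\varepsilon_C$. For any earlier object $M'$, the long exact sequences show that
the off--diagonal components of $[C,M']$ and $[M',C]$ vanish. They then show the
same for $[C,C]$. Thus $\varepsilon$ is still natural.

For $n\ge1$ choose triangles
\begin{equation*}
K[-2rn]\stackrel{z^n}{\longrightarrow}K\stackrel{\pi_n}{\longrightarrow}C_n
\stackrel{\partial_n}{\longrightarrow}K[1-2rn].
\end{equation*}
Up to shift, $C_1$ is the quotient of $\X\otimes_\H\X\otimes_\H K$ by its last
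term $K$. The terms of this quotient are sums of modules $M_I$ with $I\ne S$.
Each $C_n$ is an iterated extension of shifts of $C_1$. So $\varepsilon$ extends
to all the $C_n$.

There are maps $\varphi:C_n\to C_1$ with $\varphi\pi_n=\pi_1$ and
$\partial_1\varphi=z^{n-1}\partial_n$. Hence
\begin{equation*}
\partial_1\varepsilon\pi_1=z^{n-1}\partial_n\varepsilon\pi_n\in z^{n-1}\widehat A
\qquad\text{for all }n.
\end{equation*}
As $z^{m/r}=z_d\in{\mathfrak m}_\lambda$, Krull's intersection theorem gives
$\partial_1\varepsilon\pi_1=0$. Therefore $\varepsilon\pi_1=\pi_1\beta$ for some
even $\beta\in\widehat A$. The kernel of $\alpha\mapsto\pi_1\alpha$ is
$z\widehat A$, so $\beta$ is idempotent modulo $z$. Any $\alpha\in\widehat A$
commutes with $z$, so $\pi_1\alpha=\alpha'\pi_1$ for some $\alpha'\in[C_1,C_1]$.
Since $\alpha'$ commutes with $\varepsilon$, we get
$\pi_1(\alpha\beta-\beta\alpha)=0$.

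Finally let $\eta:K\to M_I$ be the adjunction map. As $\Res\,z=0$, it factors
through $\pi_1$. Hence $\varepsilon\eta=\eta\beta$. Under
$[K,M_I]\simeq\widehat A_I$, this says that $\varepsilon_I=\Res\,\beta$.
\end{proof}

Since $\lambda'$ is good, $A_Y/{\mathfrak m}_{\lambda'}A_Y$ is spanned by products
of an even central idempotent with a monomial in the standard classes. We may
take the idempotents to be primitive among even central idempotents. The group
$N_Y$ permutes these and fixes the standard classes. So the ring of invariants is
generated by standard classes and invariant even central idempotents. The latter
lift uniquely to $\widehat A_Y$. By Lemma \ref{lifting} and Nakayama's lemma,
\begin{equation}
\label{onto}
\widehat A\longrightarrow\widehat{A'}\quad\text{is surjective.}
\end{equation}

\bigskip
\noindent
{\it Step 6. Degeneration away from the origin.}

The local--to--global spectral sequence for $Q$ starts with $A'\oplus A'\omega$,
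where $\omega=(\omega_{Y,0})_Y$. By (\ref{onto}), the differentials
$A'\to A'\omega$ vanish after completion. As $A'$ is torsion--free over
$R_{d-1}$, they vanish. We obtain an exact sequence
\begin{equation}
\label{Q}
0\longrightarrow A'\omega\longrightarrow Q\longrightarrow A'\longrightarrow0,
\end{equation}
and $Q$ is torsion--free over $R_{d-1}$.

We claim that the sheaf $H^n(\G)$ is isomorphic to $\A_Y^n$ on $\Sigma_Y$. By (a)
for proper parabolic subgroups, it is an associated graded sheaf of
$H^n(\F)=\A_Y^n$. So the two have the same stalk dimensions. They are isomorphic
on the image of $Y^\circ$, where the monodromy is semisimple. Now $\A_Y^n$ is the
direct image of its restriction to this open set, so we have a map
$H^n(\G)\to\A_Y^n$. It is injective at the remaining points $v$, by (\ref{stalk})
for $W_v$. The claim follows.

Let $O$ be a regular neighbourhood of $\Sigma$ in $\Omega\setminus0$. The claim
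and (\ref{Q}) give
\begin{equation*}
\dim H^n(O,\G)=\dim H^n(\Sigma,\G)\le\dim Q^n=\dim H^n(O,\F).
\end{equation*}
Hence the spectral sequence of Step 2 degenerates on $O$. The inverse image of
$O$ contains every $Y^\flat$, so (\ref{detect}) holds for $j=d-1$. Also
$H^*(\Omega\setminus0,\G)=\bigoplus_{X\ne0}H^*(\Omega,\G_X)$, the sum being over
orbits. Therefore the spectral sequence degenerates on $\Omega\setminus0$, and
$L\to Q$ is injective.

\bigskip
\noindent
{\it Step 7. End of the induction.}

On $\Omega\setminus0$, the map defining $\gamma_Y$ is a map
$K_{\Sigma_Y}[-2r(Y)]\to\F$. At points of $Y^\circ$ it sends $1$ to the Euler
class $z_Y$ of $W_Y$, where $z_Y=1$ if $W_Y=1$. So $y_d$ maps to
$(z_Y\omega_{Y,0})_Y\in A'\omega$. By the choice of $\lambda'$, each $z_Y$ is a
unit in $\widehat A_Y^{N_Y}$. Together with (\ref{onto}) and (\ref{Q}), this shows
that $\widehat A\to\widehat Q$ is surjective. Hence $\widehat A\to\widehat L$ is
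surjective. By (\ref{Gysin}), $z$ is a non--zero--divisor on $\widehat A$, and
$\widehat A/z\widehat A=\widehat Q$.

Suppose that some non--zero homogeneous $\alpha\in A$ is killed by a power of
$z$, and take one of least degree. Then $\alpha\notin zA$, so its image in $L$ is
non--zero. As $L$ is torsion--free over $R_{d-1}$, its image in $\widehat L$ is
non--zero. But $\alpha$ vanishes in $\widehat A$. This contradiction proves
Theorem \ref{main theorem}(3).

It follows that $A/zA=L$, which gives (b). It also gives (a), because as graded
vector spaces
\begin{equation*}
H^*(\Omega,\G)=H^*(\Omega\setminus0,\G)\oplus A[-2r]\simeq L\oplus A[-2r]\simeq A.
\end{equation*}
Suppose that $f\alpha=0$ with $f\in R_d$ and $\alpha\in A$ non--zero. Cancel
powers of $z_d$ from $f$ and powers of $z$ from $\alpha$, and reduce modulo $z$.
We find $R_{d-1}$--torsion in $L$, which is impossible. This proves Theorem
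\ref{main theorem}(4).

It remains to prove (c). Each $\beta$ of Lemma \ref{lifting} is congruent modulo
$z$ to an even idempotent $\beta'$ of $\widehat A$. This idempotent is central,
because $\beta'\widehat A(1-\beta')$ and $(1-\beta')\widehat A\beta'$ vanish by
Nakayama's lemma. We have seen that these idempotents and the standard classes
generate $\widehat A/z\widehat A$, and $z$ is itself standard. So $\lambda$ is
good. The even central idempotents of $A/{\mathfrak m}_\lambda A$ lift to even
central idempotents over the henselization of $R_d$ at $\lambda$. With the
standard classes they generate the algebra there, again by Nakayama's lemma. The
same then holds over some \'etale neighbourhood of $\lambda$. Its image is a
non--empty open set of good points. Theorem \ref{perfect} is proved.

\section{The Poincar\'e series}

\begin{proof}[Proof of Theorem \ref{main theorem}(1)]
By Theorem \ref{perfect}(a), Poincar\'e duality and (\ref{GM}),
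\begin{equation}
\label{recursion}
A\simeq\Bigl(\bigoplus_{X\le Z,\ n}h^n(X^\flat,Z)^*\otimes A_X[n-2r(Z)]\Bigr)^W,
\end{equation}
where $X$ is elliptic. This can be made equivariant for any group of diagram
automorphisms of order invertible in $K$. By Step 3 and Proposition
\ref{injective}(1), only $n=a(Z)-a(X)$ contributes. Note that $2r(Z)-n>0$ unless
$Z=V$.

Apply (\ref{recursion}) to $A_X$, and repeat. We find that $A$ is the space of
$W$--invariants in the sum of the spaces $\bigotimes_ih^{n_i}(X_i^\flat,Z_i)^*$,
taken over the sequences
\begin{equation*}
Z_1\ge X_1\ge Z_2\ge X_2\ge\cdots\qquad(X_i\text{ elliptic})
\end{equation*}
which are eventually equal to $V$. Only $n_i=a(Z_i)-a(X_i)$ contributes, so we
can compute dimensions as Euler characteristics.

Define a {\it refined sequence} to be a sequence as above, together with a {\it
block} $Z_{i,0}<\cdots<Z_{i,n_i}=Z_i$ for each $i$, where $Z_{i,0}\ge X_i$ and
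$a(Z_{i,0})=a(X_i)$. The lengths $n_i$ are now arbitrary. Put $s=-t^{-1}$. Then
$p_W(t)$ is the sum, over the $W$--orbits of refined sequences, of
\begin{equation*}
\prod_i(-1)^{n_i}\,t^{2r(Z_i)}s^{a(Z_i)-a(X_i)}.
\end{equation*}

We cancel the orbits which involve a non--elliptic flat, in the manner of
\cite{KR}. Let $Z$ be the least such flat. If $Z$ is first in its block, insert
$X_i$ before it. If its predecessor in the block has the same value of $a$,
delete the predecessor. Otherwise insert, just before $Z$, an elliptic flat with
the same value of $a$ as $Z$. Such a flat exists by Lemma \ref{Sylow}(3), and it
is unique up to $C_X\cap W_Z$, where $X$ is the predecessor. By repeated use of
Lemma \ref{Sylow}(4), an element of $C_X$ can be corrected by $W_X$ so as to fix
all the flats below $X$ in our sequence. Thus we have a well--defined involution
on orbits. It keeps all $X_i$ and $Z_i$ and reverses the sign.

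In the remaining refined sequences, the flats which occur form an elliptic chain
$\sigma:V=Y_0<\cdots<Y_n$, and the $i$th block starts with $X_i$. Fix $\sigma$
and put $u_i=t^{2r_i}$. A step $Y_i<Y_{i+1}$ lies either inside a block or between
two blocks. In the first case it gives the factor $-s^{k_{i+1}}$, and any number
of blocks may end at $Y_i$. In the second case at least one block ends at $Y_i$.
These data determine the refined sequence. Summing over them gives the factor
$(u_i-s^{k_{i+1}})/(1-u_i)$ for $0<i<n$, the factor $1-s^{k_1}$ for $i=0$, and
the factor $u_n/(1-u_n)$ for $i=n$. Hence
\begin{equation*}
p_W(t)=\sum_{\sigma/W}g_\sigma,\qquad
g_\sigma=u_n\prod_{i=1}^n\frac{u_{i-1}-s^{k_i}}{1-u_i}.
\end{equation*}

By M\"obius inversion, it remains to show that
$\sum_{\rho\subseteq\sigma}g_\rho=f_\sigma$. Let $a_\rho$ and $u_\rho$ be the
values of $a$ and $u$ at the top of $\rho$. We prove this identity together with
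\begin{equation*}
\sum_{\rho\subseteq\sigma}g_\rho\,s^{-a_\rho}u_\rho^{-1}=s^{-a_\sigma}f_\sigma
\end{equation*}
by induction on $n$. Let $\sigma'$ be $\sigma$ without its top. By the two
identities for $\sigma'$, the $g_\rho$ with $Y_n\in\rho$ add up to
$f_{\sigma'}u_n(1-s^{k_n})/(1-u_n)$. Both identities for $\sigma$ follow, since
$f_\sigma=f_{\sigma'}(1-s^{k_n}u_n)/(1-u_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{duality}]
The first two assertions follow from parts (1) and (4) of Theorem
\ref{main theorem}. As in the proof above, a chain which does not end in a Sylow
parabolic subgroup can be extended by one, uniquely up to the stabilizer of the
chain. This cancels all terms $f_\rho$ with $a_\rho<a(W)$. Finally,
$f_\rho(1/t)=(-t)^{a_\rho}f_\rho(t)$.
\end{proof}

\section{Appendix}

Here we evaluate the formula for the exceptional types, using the standard lists
of parabolic subgroups \cite{GP}. Write
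\begin{equation*}
[r]_k=\frac{1-(-t)^{2r-k}}{1-t^{2r}},\qquad[r]=[r]_1.
\end{equation*}
If $a(W)=0$ then $p_W=1$. If $a(W)=1$ then $p_W=[r]$, where $r$ is the rank of a
Sylow parabolic subgroup. So we list the cases with $a(W)\ge2$.

\bigskip
\noindent
The case $e=2$;

A parabolic subgroup is elliptic exactly when its root space is spanned by
mutually orthogonal roots. In types $E$ and $H$, and in all their parabolic
subgroups, the maximal sets of orthogonal root lines are conjugate. Fix one such
set, of size $d=a(W)$, and let $\Gamma$ be the permutation group induced on it by
its stabilizer. The classes of elliptic chains are then the $\Gamma$--orbits of
chains of subsets. The argument of Section 5, applied $\Gamma$--equivariantly to
$A_1^d$, shows that $p_W$ is the series of the $\Gamma$--invariants in the graded
tensor power $K[y]^{\otimes d}$, where $\deg y=1$. That is,
\begin{equation*}
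p_W(t)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\ \prod_{c\ {\rm cycle\ of}\ g}
\frac1{1+(-t)^{|c|}}.
\end{equation*}
For $H_3$, $H_4$, $E_6$, $E_7$, $E_8$ the group $\Gamma$ is ${\mathfrak A}_3$,
${\mathfrak A}_4$, ${\mathfrak S}_4$, $GL_3(2)$, $AGL_3(2)$, acting on
$3,4,4,7,8$ points respectively.

For $I_2(m)$ with $m$ even, $p_W=(1-t)^{-2}$. For $F_4$, the classes of chains of
proper non--trivial elliptic subgroups form an octahedron, and
\begin{equation*}
p_W(t)=\frac{1+t^3}{(1-t)^2(1-t^2)(1-t^3)}.
\end{equation*}

\bigskip
\noindent
The case $e\ge3$;

The third column lists the non--trivial elliptic parabolic subgroups.
$$\begin{array}{llll}
W&e&&p_W\\ \hline
H_4&3&A_2,\,H_4&[2][4]\\
H_4&4&A_3,\,H_4&[3][4]\\
H_4&5&I_2(5),\,H_4&[2][4]\\
H_4&6,\,10&H_3,\,H_4&[3][4]\\
F_4&3&A_2,\,\tilde A_2,\,F_4&[2]^2\\
F_4&4&B_2,\,F_4&[2][4]\\
F_4&6&B_3,\,C_3,\,F_4&2[3][4]-[4]_2\\
E_6,\,E_7&3&A_2,\,A_2^2,\,E_6&[2][4][6]\\
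E_6,\,E_7&4&A_3,\,D_4&[3][4]\\
E_6&6&D_4,\,A_5,\,E_6&([4]+[5])[6]-[6]_2\\
E_8&3&A_2,\,A_2^2,\,E_6,\,E_8&[2][4][6][8]\\
E_8&5&A_4,\,E_8&[4][8]\\
E_8&8&D_5,\,A_7,\,E_8&([5]+[7])[8]-[8]_2\\
E_8&10&D_6,\,E_8&[6][8]\\
E_8&12&E_6,\,D_7,\,E_8&([6]+[7])[8]-[8]_2
\end{array}$$
Three cases remain.

\bigskip
\noindent
Type $E_7$, $e=6$;

There are five classes of maximal chains. Below $E_7$ they are $D_4\subset D_6$,
$D_4\subset E_6$, $A_5\subset E_6$, and two classes of type $A_5\subset D_6$, one
for each class of $A_5$ in $E_7$. We get
\begin{equation*}
p_{E_7}=(2[4]+3[5])[6][7]-([4]+[5])[7]_2-3[6]_2[7]+[7]_3.
\end{equation*}

\bigskip
\noindent
Type $E_8$, $e=6$;

Every maximal chain passes through $E_7$. The two classes of $A_5$ fuse in $E_8$,
and so do the two classes of $A_5\subset D_6$. We get
\begin{equation*}
p_{E_8}=[8]\,p_{E_7}-([5][6]-[6]_2)[8]_2.
\end{equation*}

\bigskip
\noindent
Type $E_8$, $e=4$;

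The maximal chains are $A_3\subset D_4\subset D_7\subset E_8$ and
$A_3\subset A_3^2\subset D_7\subset E_8$. A type of subchain gives two classes if
it contains both $A_3$ and $D_7$, and one class otherwise. We get
\begin{align*}
p_{E_8}={}&[3]([4]+[6])(2[7][8]-[8]_2)-([4]_2+[6]_2)([7][8]-[8]_2)\\
&-2[3][7]_2[8]+[3][8]_3+[7]_3[8]-[8]_4\\
={}&1+t^5+t^6+t^7+t^8+3t^{11}+6t^{12}+5t^{13}+\cdots.
\end{align*}

\end{document}
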